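\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.5in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\title[Eventual regularization without a slope bound]{Eventual regularization for the 3D Muskat problem: a short proof with no bound on the slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cameron proved that a periodic solution of the stable 3D Muskat problem with values in $[0,1]$ is global if its slope stays below $L$ for a time $CL^5\ln L$. We give a simpler proof, which also removes the hypothesis on the slope and replaces the waiting time by an absolute constant. One explicit barrier and one telescoping identity show that $\|\nabla_x f(t,\cdot)\|_{L^\infty}\le 5/t$ for $t\ge 500$.
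\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Muskat equation
\begin{equation}\label{e:muskat}
\partial_t f(t,x)=\int_{\R^2}\frac{\delta_h f(t,x)-\nabla_x f(t,x)\cdot h}{(\delta_h f(t,x)^2+|h|^2)^{3/2}}\,dh,
\end{equation}
in which $\delta_h f(t,x)=f(t,x+h)-f(t,x)$. All we use about a classical solution on $[0,T]\times\R^2$ is that it is continuous, is $C^1$ for $t>0$, and satisfies \eqref{e:muskat} pointwise for $t>0$, with a principal value at $0$ and at $\infty$. Periodic means periodic in $x$ with respect to some lattice of rank two.

The graph of $f$ separates two incompressible fluids of equal viscosity in a porous medium, with the denser one underneath. The model goes back to Muskat \cite{Muskat}; the contour equation and its local theory are in \cite{CG}. Near a flat interface, \eqref{e:muskat} behaves like the heat equation of order one. Steep interfaces behave differently: they can turn over in finite time \cite{Turning} and then lose smoothness \cite{Breakdown}.

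Global results therefore restrict the initial data. In 2D, slope less than $1$ suffices \cite{Cameron2D}. In 3D, there are global solutions when $\nabla_x f_0$ is small in the Wiener algebra \cite{CCGRS}, and when $f_0$ is small in $\dot H^2$ in terms of its slope \cite{GL}. For local results with large slopes, see \cite{CNX,LargeSlope}. We will need the following case of \cite[Theorem 1.1]{Cameron3D}.

\begin{theorem}[Cameron]\label{t:small}
Let $g_0:\R^2\to\R$ be bounded, with $\|\nabla_x g_0\|_{L^\infty}<5^{-1/2}$. Then \eqref{e:muskat} has a unique classical solution
\[
g\in C^{1,\alpha}_{loc}((0,\infty)\times\R^2)\cap L^\infty_{loc}((0,\infty);C^{1,1})
\]
such that $g(t,\cdot)\to g_0$ uniformly as $t\to0$. Moreover, $\|\nabla_x g(t,\cdot)\|_{L^\infty}\le\|\nabla_x g_0\|_{L^\infty}$ for all $t$.
\end{theorem}

In \cite{Eventual}, Cameron showed that a periodic solution with values in $[0,1]$ and slope at most $L$, where $L\ge2$, reaches the range of Theorem \ref{t:small} within a time $CL^5\ln L$. A solution that keeps such a bound for that long is thus global. We know of no other proof of this result. Here we give a new proof of the flattening, using nothing beyond calculus. As in \cite{Eventual}, Theorem \ref{t:small} serves only to continue the solution once it is flat.

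\section{Main Results}

\begin{theorem}\label{t:global}
Let $T^*=501$. Every classical, periodic solution $f:[0,T^*]\times\R^2\to[0,1]$ of \eqref{e:muskat} has a unique extension to a classical solution on $[0,\infty)\times\R^2$.
\end{theorem}

The continuation is unique in the class of Theorem \ref{t:small}, as in \cite{Eventual}, and also among all periodic classical solutions. Since $501\le 23L^5\ln L$ for $L\ge2$, Theorem \ref{t:global} contains \cite[Theorem 2.1]{Eventual}. It follows from an estimate that involves neither the slope nor the period.

\begin{theorem}\label{t:flat}
Let $T\ge500$, and let $f$ be a classical, periodic solution of \eqref{e:muskat} on $[0,T]\times\R^2$ with $0\le f(0,\cdot)\le1$. Then
\begin{equation}\label{e:flat}
|f(t,x)-f(t,y)|\le 1-\frac tT+\frac5T\,|x-y|,\qquad t\in[0,T],\quad x,y\in\R^2.
\end{equation}
In particular, $\|\nabla_x f(T,\cdot)\|_{L^\infty}\le 5/T$.
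\end{theorem}

To prove it, we fix $\epsilon>0$ and compare $f(t,x)-f(t,y)$ with $\omega(t,x-y)$, where
\begin{equation}\label{e:omega}
\begin{gathered}
\omega(t,z)=m(t)+s(t)R(t,z),\qquad R(t,z)=\sqrt{16m(t)^2+|z|^2},\\
m(t)=\Big(1+\epsilon-\frac tT\Big)^2,\qquad s(t)=\frac{5t}{T^2}.
\end{gathered}
\end{equation}
Note that $m>0$ and $0\le s\le 1/100$ on $[0,T]$. The barrier is a cone of slope $s$, lifted by $m$ and rounded at scale $4m$.

Two features of this choice make the proof short. First, the slope of the cone \emph{increases} in time. Because of this, the lift $m$ supplies all the dissipation we need, and that dissipation comes from adding two consecutive increments of $f$. Second, at a contact point we use ellipticity only for $|h|\ge4m$, where the barrier itself makes the difference quotients of $f$ small. The rounding controls the shorter increments, however steep $f$ may be. These features replace the piecewise modulus, the rearrangement inequality for the half Laplacian, the large slope monotonicity lemma and the three-regime ODE of \cite{Eventual}.

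The framework is inherited. The first contact argument is that of Kiselev, Nazarov and Volberg \cite{KNV}, and moduli with a shrinking jump at the origin are due to Kiselev \cite{Kiselev}. Cameron \cite{Eventual} applied them to \eqref{e:muskat}, and observed that the small common gradient at a contact pair lets one compare the two integrands by monotonicity. Treating short increments through the test function is standard for nonlocal viscosity solutions \cite{BI}. The two-increment inequality \eqref{e:telescope} is an analytic form of the refined basic coupling of Luo and Wang \cite{LW}. For the one-phase problem, which has a comparison principle at all slopes, eventual regularity for arbitrary data was proved by Alazard and Koch \cite{AK}.

\begin{remark}
Theorem \ref{t:flat} also contains the explicit estimate \cite[Theorem 2.2]{Eventual}. For $L\ge2$, put $\nu=\frac13L(L^2+1)^{-3/2}$ and $T=L/\nu^2$, so that $T>562$ and $5/T\le\nu/2$. The modulus in that estimate is at least $j(t)+\min\{\nu|x-y|/2,1\}$, where $j\ge0$, and $j(t)=e^{-t/T}\ge1-t/T$ for $t\le T$. For solutions with values in $[0,1]$, the estimate thus follows from \eqref{e:flat} when $t\le T$, and from the slope bound $5/t$ when $t>T$.
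\end{remark}

\section{Two Lemmas}

Throughout this section, $f$ and $T$ are as in Theorem \ref{t:flat}.

\begin{lemma}[First contact]\label{l:contact}
Suppose that $f(t,x)-f(t,y)<\omega(t,x-y)$ fails somewhere in $[0,T]\times\R^2\times\R^2$. Then there are $t_0\in(0,T]$ and $x_0,y_0\in\R^2$ such that, with $u=f(t_0,\cdot)$ and $z=x_0-y_0$,
\begin{gather}
|u(x)-u(y)|\le\omega(t_0,x-y)\ \text{ for all }x,y,\qquad u(x_0)-u(y_0)=\omega(t_0,z),\label{e:contact}\\
\partial_t\omega(t_0,z)\le\partial_tf(t_0,x_0)-\partial_tf(t_0,y_0).\label{e:time}
\end{gather}
\end{lemma}

\begin{proof}
Let $F(t,x,y)=f(t,x)-f(t,y)-\omega(t,x-y)$, and let $Q$ be a closed period cell. Translating both points by a period does not change $F$. Replacing $y$ by its lattice translate nearest to $x$ does not decrease $F$. Hence $\sup_{x,y}F(t,x,y)$ is attained on the compact set $\{x\in Q,\ |x-y|\le\operatorname{diam}Q\}$, and is continuous in $t$. It is negative at $t=0$, since $m(0)>1$. Let $t_0$ be its first zero, attained at $(x_0,y_0)$. This gives \eqref{e:contact}, as $\omega(t_0,\cdot)$ is even. Inequality \eqref{e:time} holds because $F(t,x_0,y_0)<0$ for $t<t_0$.
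\end{proof}

For $p\in\R^2$ and $h\ne0$, write the integrand of \eqref{e:muskat} as
\[
N_{p,h}(a)=\frac{a-p\cdot h}{(a^2+|h|^2)^{3/2}}.
\]
If $|p|\le1/100$ and $|a|\le|h|/3$, then
\begin{equation}\label{e:elliptic}
N_{p,h}'(a)=\frac{|h|^2-2a^2+3a\,p\cdot h}{(a^2+|h|^2)^{5/2}}\ge\frac{\frac34|h|^2}{\frac32|h|^5}=\frac1{2|h|^3}.
\end{equation}

\begin{lemma}[Dissipation]\label{l:dissipation}
If \eqref{e:contact} holds, then with $m=m(t_0)$ and $R=R(t_0,z)$,
\[
\partial_tf(t_0,x_0)-\partial_tf(t_0,y_0)\le-\frac m{4R}.
\]
\end{lemma}

\begin{proof}
We drop $t_0$ from the notation. The function $u(x)-u(y)-\omega(x-y)$ is maximal at $(x_0,y_0)$, so
\[
\nabla u(x_0)=\nabla u(y_0)=p:=\frac{sz}R,\qquad |p|\le s\le\frac1{100}.
\]
The quantity to be estimated is therefore the integral of
\[
D(h)=N_{p,h}(\delta_hu(x_0))-N_{p,h}(\delta_hu(y_0)).
\]

\emph{Short increments: $|h|<4m$.} By \eqref{e:contact} and the concavity of the square root,
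\[
\delta_hu(x_0)\le\omega(z+h)-\omega(z)=s\Big(\sqrt{R^2+2z\cdot h+|h|^2}-R\Big)\le p\cdot h+\frac{s|h|^2}{2R}.
\]
In the same way, $\delta_hu(y_0)\ge\omega(z)-\omega(z-h)\ge p\cdot h-s|h|^2/(2R)$. The denominator of $N_{p,h}$ is at least $|h|^3$, so $D(h)\le s/(R|h|)$ and
\begin{equation}\label{e:near}
\int_{|h|<4m}D(h)\,dh\le\frac{8\pi sm}R\le\frac{2\pi m}{25R}.
\end{equation}

\emph{Long increments: $|h|\ge4m$.} By \eqref{e:contact}, the function
\[
G(h)=\delta_hu(y_0)-\delta_hu(x_0)=\omega(z)-\big[u(x_0+h)-u(y_0+h)\big]
\]
is nonnegative on $\R^2$. For $|h|\ge4m$ we have $|\delta_hu|\le\omega(h)\le(\frac14+\sqrt2\,s)|h|\le|h|/3$, so \eqref{e:elliptic} gives
\begin{equation}\label{e:DG}
D(h)\le-\frac{G(h)}{2|h|^3}.
\end{equation}
Since $y_0+\frac z2=x_0-\frac z2$, two of the four values of $u$ cancel in the following sum. For every $h\in\R^2$,
\begin{equation}\label{e:telescope}
\begin{split}
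G(h+\tfrac z2)+G(h-\tfrac z2)&=2\omega(z)-\big[u(x_0+h+\tfrac z2)-u(y_0+h-\tfrac z2)\big]\\
&\ge2\omega(z)-\omega(2z)\ge m,
\end{split}
\end{equation}
where the last step uses $\sqrt{16m^2+4|z|^2}\le2R$.

On the set $E=\{|h|\ge4m+|z|/2\}$ we have $4m\le|h\pm z/2|\le|h|+|z|/2$. Translate the variable of integration once by $z/2$ and once by $-z/2$, restrict to $E$, and add. With $r=|h|+|z|/2$, which is at most $2|h|$ on $E$, this gives
\[
2\int_{|h|\ge4m}\frac{G(h)}{|h|^3}\,dh\ge\int_E\frac{m\,dh}{(|h|+|z|/2)^3}\ge\pi m\int_{4m+|z|}^\infty\frac{dr}{r^2}=\frac{\pi m}{4m+|z|}.
\]
As $4m+|z|\le\sqrt2R\le\frac32R$, we obtain from \eqref{e:DG}
\begin{equation}\label{e:far}
\int_{|h|\ge4m}D(h)\,dh\le-\frac{\pi m}{6R}.
\end{equation}
Adding \eqref{e:near} and \eqref{e:far} proves the lemma, because $\pi(\frac16-\frac2{25})=\frac{13\pi}{150}>\frac14$.
\end{proof}

\section{Proof of Theorems \ref{t:flat} and \ref{t:global}}

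\begin{proof}[Proof of Theorem \ref{t:flat}]
Suppose that $f(t,x)-f(t,y)<\omega(t,x-y)$ fails somewhere. Lemmas \ref{l:contact} and \ref{l:dissipation} then give a point $(t_0,z)$ where $\partial_t\omega+m/(4R)\le0$. On the other hand, $m'=-2\sqrt m/T$ and $16m/R\le4$. By the inequality of arithmetic and geometric means,
\[
\partial_t\omega+\frac m{4R}
=\Big(1+\frac{16sm}R\Big)m'+\frac{5R}{T^2}+\frac m{4R}
\ge\big(\sqrt5-2(1+4s)\big)\frac{\sqrt m}T>0,
\]
since $2(1+4s)\le2.08<\sqrt5$. This is a contradiction, so the barrier is never reached.

Now use $R\le4m+|x-y|$ and let $\epsilon\to0$:
\[
|f(t,x)-f(t,y)|\le(1+4s(t))\Big(1-\frac tT\Big)^2+s(t)|x-y|.
\]
As $4s(t)\le t/T$ and $s(t)\le5/T$, this implies \eqref{e:flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
By Theorem \ref{t:flat}, $f(500,\cdot)$ has slope at most $1/100<5^{-1/2}$. Theorem \ref{t:small} gives a solution $g$ on $[500,\infty)\times\R^2$ starting from it, unique in the class stated there. Its slope is at most $1/100$, and it is periodic by uniqueness.

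It remains to check that the two solutions fit together. Let $\tilde f$ be any periodic classical solution on $[0,T]\times\R^2$, with $T>500$, that equals $f$ for $t\le500$. By Theorem \ref{t:flat}, its slope is at most $5/t\le1/100$ for $t\ge500$. Suppose that for some $\eta>0$ the function $\tilde f-g-\eta(t-500)$ has a positive maximum on $[500,T]\times\R^2$. At the maximum point,
\[
t>500,\qquad\nabla_x\tilde f=\nabla_xg,\qquad\delta_h\tilde f\le\delta_hg\ \text{ for all }h,\qquad\partial_t\tilde f\ge\partial_tg+\eta.
\]
But \eqref{e:muskat} and \eqref{e:elliptic} then give $\partial_t\tilde f\le\partial_tg$, a contradiction. Hence $\tilde f\le g$, and by symmetry $\tilde f=g$, on $[500,T]\times\R^2$.

Taking $\tilde f=f$ shows that $f$ and $g$ agree for $500\le t\le501$, so together they form a global classical solution. Taking for $\tilde f$ any other periodic classical extension shows that it coincides with this one.
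\end{proof}

\end{document}
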